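\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The fixed point property and prescribed homology]{Aspherical polyhedra with the fixed point property and prescribed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact connected polyhedron of dimension at least two with finite first homology group is homology equivalent to an aspherical polyhedron of the same dimension whose only self-maps, up to homotopy, are the identity and the constant map. This determines, in every dimension, the possible homology groups of a compact polyhedron with the fixed point property. We also show that the fixed point property is algorithmically undecidable for two-dimensional polyhedra.
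\end{abstract}

\maketitle

\section{Introduction}

A space has the \textit{fixed point property} when each of its continuous self-maps fixes a point. By the Lefschetz theorem, rationally acyclic compact polyhedra have this property. W. Lopez \cite{Lopez} found a polyhedron of dimension eight with the fixed point property and even Euler characteristic, and R.H. Bing \cite{Bing} asked whether there is one of dimension two. I. Sadofschi Costa \cite{Sadofschi} gave such an example, a presentation complex of a group of order $243$ whose endomorphisms were examined by computer. Bing's question is a special case of the following one.

\begin{question}\label{QHomology}
What are the possible homology groups of a compact $n$-dimensional polyhedron with the fixed point property? Which of them occur for polyhedra without separating points?
\end{question}

For $n=2$, all positive Euler characteristics are obtained in \cite{Sadofschi} by taking wedges. The same paper shows that the fixed point property of a wedge may be lost after one elementary expansion. Without global separating points this cannot happen, by a theorem of Jiang \cite{Jiang}. Restrictions on the fundamental group of two-dimensional examples were found in \cite{BarmakSadofschi}.

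For $n=1$ only trees have the fixed point property. Theorem \ref{Classification} answers Question \ref{QHomology} for every $n\geq 2$. The homology groups of a compact connected $n$-dimensional polyhedron $K$ occur if and only if $H_1(K)$ is finite and $K$ does not have the rational homology of an odd-dimensional sphere. They occur without separating points if and only if $H_1(K)$ is finite and $\chi(K)\neq 0$. Both statements come from our main result, Theorem \ref{Main}: if $H_1(K)$ is finite, then $K$ is connected by homology equivalences to an aspherical $n$-dimensional polyhedron without local separating points, every self-map of which is null-homotopic or homotopic to the identity. The case considered by Bing is Corollary \ref{DimTwo}. No computer calculation is involved. Our groups are torsion-free, and we do not determine which homology groups occur when the fundamental group is finite.

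One may also try to recognize the polyhedra themselves.

\begin{question}\label{QAlgorithm}
Is there an algorithm that decides whether a finite two-dimensional simplicial complex has the fixed point property?
\end{question}

Theorem \ref{Undecidable} says that there is none.

Theorem \ref{Main} is a variant of the Kan--Thurston theorem \cite{KanThurston}, and the first step of its proof adapts the constructions of Baumslag, Dyer and Heller \cite{BDH} and Maunder \cite{Maunder}; see also \cite{Leary}. Embeddings into groups with few endomorphisms go back to Miller and Schupp \cite{MillerSchupp}, and Fournier-Facio \cite{FournierFacio} embeds any group in a simple, complete, co-Hopfian group. Martin \cite{Martin} showed that the nontrivial endomorphisms of Higman's acyclic group are automorphisms. We need an embedding that also preserves the homology, and the finiteness and dimension of the classifying space. To obtain it we adjoin solutions of equations $x^py^qz^r=1$. This is suggested by the theorem of Lyndon and Sch\"utzenberger \cite{LS} that in a free group such an equation, with $p,q,r\geq 2$, has only commuting solutions.

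\section{Rigid groups}

Homology has integer coefficients unless others are indicated, and a \textit{homology equivalence} is a map inducing isomorphisms in homology. A point $x$ of a connected polyhedron $X$ is a \textit{global separating point} if $X-\{x\}$ is disconnected, and a \textit{local separating point} if it disconnects some connected open neighborhood.

\begin{defi}
A group is \textit{rigid} if each of its endomorphisms is trivial or an inner automorphism.
\end{defi}

The following criterion is a rational analogue of the one given in \cite{Sadofschi} for efficient presentations of Bing groups.

\begin{theorem}\label{Criterion}
Let $X$ be a compact connected polyhedron with rigid fundamental group $G$. If $X$ is aspherical, every self-map of $X$ is null-homotopic or homotopic to the identity. If the classifying map $c:X\to K(G,1)$ is injective in rational homology and $\chi(X)\neq 0$, then $X$ has the fixed point property.
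\end{theorem}
\begin{proof}
Let $f:X\to X$. Maps to $K(G,1)$ are classified by conjugacy classes of homomorphisms, so $cf$ is null-homotopic or homotopic to $c$. This gives the first assertion. If $c_*$ is injective, it follows that $f_*$ is zero or the identity on $\widetilde H_*(X;\Q)$. Thus the Lefschetz number of $f$ is $1$ or $\chi(X)$.
\end{proof}

Our rigid groups will be built from amalgamated products, and we use the basic theory of groups acting on trees \cite{Serre}, \cite[Section 1]{CullerMorgan}. Trees are simplicial and actions have no inversions. We write $\ell(g)$ for the translation length of $g$, and $\Min(g)$ for its axis if $g$ is hyperbolic and for its fixed subtree if $g$ is elliptic. A subgroup $D\leq \Gamma$ is \textit{malnormal} if $D\cap fDf^{-1}=1$ for all $f\in\Gamma-D$. In that case $1\neq x^n\in D$ implies $x\in D$. We also use that a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical \cite[Theorem 1B.11]{Hatcher}.

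\begin{lemma}\label{Tree}
Let a torsion-free group act on a tree so that no nontrivial element fixes a segment of length $3$ pointwise.
\begin{enumerate}
\item[(a)] The stabilizer of the axis of a hyperbolic element is cyclic. It contains the centralizer of that element and all the roots of its own elements.
\item[(b)] Suppose $x^py^qz^r=1$ with $p,q,r\geq 1$, and let $L$ be the maximum of $\ell(x^p)$, $\ell(y^q)$, $\ell(z^r)$. If $L=0$, then $x^p,y^q,z^r$ fix a common vertex. If $L>0$ and $\ell(x),\ell(y),\ell(z)\leq L/20$, then $\gen{x,y,z}$ is cyclic. These three inequalities always hold when $p,q,r\geq 20$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The stabilizer acts faithfully on the axis and is torsion-free, so it is a cyclic group of translations. The axis of a hyperbolic element is preserved by its centralizer, in particular by its roots.

(b) Put $Y=y^q$ and $Z=z^r$. If $Y$, $Z$ and $YZ$ are elliptic, they have a common fixed vertex \cite[I.6.5]{Serre}. So let $L>0$; then $L\geq 20$. Permuting the letters cyclically, assume $\ell(x^p)=L$. Let $\alpha$ be the axis of $x$, which is also the axis of $YZ$. We first note:
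\begin{itemize}
\item[$(*)$] If $0<\ell(u)\leq L/20$ and the axis of $u$ shares a segment of length at least $L/4$ with $\alpha$, then it is equal to $\alpha$.
\end{itemize}
Indeed, $L/4\geq \ell(x)+\ell(u)+3$. Inverting $u$ if necessary, $x$ and $u$ translate the common segment in the same direction, so $xu$ and $ux$ agree on a segment of length $3$. Hence $x$ and $u$ commute and have the same axis.

Suppose there is a vertex $v\in\Min(Y)\cap\Min(Z)$. The geodesic from $Z^{-1}v$ to $Yv=YZ(Z^{-1}v)$ contains a segment of $\alpha$ of length $L$, and it is contained in $[Z^{-1}v,v]\cup[v,Yv]$. Therefore $y$ or $z$ is hyperbolic and its axis shares a segment of length at least $L/2$ with $\alpha$. By $(*)$, $Y$ or $Z$ preserves $\alpha$.

Otherwise let $[v,w]$ be the shortest segment from $\Min(Y)$ to $\Min(Z)$, and let $\delta>0$ be its length. The path through $Z^{-1}w$, $w$, $v$, $Yv$, $Yw$ is a fundamental segment for $YZ$ on $\alpha$, and $L=\ell(Y)+\ell(Z)+2\delta$. If $\ell(Y)$ or $\ell(Z)$ is at least $L/4$, then $(*)$ applies to $y$ or $z$. If not, then $\delta>L/4$ and $[Yv,Yw]\subseteq \alpha\cap Y\alpha$, so $(*)$ applied to $YxY^{-1}$ gives $Y\alpha=\alpha$.

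In every case one of $Y,Z$ preserves $\alpha$. Since $YZ$ does too, both preserve it, and (a) shows that $\gen{x,y,z}$ is cyclic.
\end{proof}

\begin{lemma}\label{FreeProduct}
Let $\Gamma_1,\Gamma_2$ be torsion-free groups. Let $1=b_0,b_1,\ldots,b_m$ be distinct elements of $\Gamma_1$ and $1=c_0,c_1,\ldots,c_m$ distinct elements of $\Gamma_2$. Let $D\leq\Gamma_1*\Gamma_2$ be generated by the elements $d_i=b_ic_i$.
\begin{enumerate}
\item[(a)] $D$ is free with basis $d_1,\ldots,d_m$, and it meets the conjugates of $\Gamma_1$ and $\Gamma_2$ trivially.
\item[(b)] If $n>m+1$ is prime and $x^n\in D$, then $x\in D$.
\item[(c)] If the elements $c_ic_j^{-1}$, for $0\leq i\neq j\leq m$, are all distinct, then $D$ is malnormal.
\end{enumerate}
\end{lemma}
\begin{proof}
In a nonempty cyclically reduced cyclic word in $d_1,\ldots,d_m$, the only adjacent letters from the same factor form products $b_i^{-1}b_j$ or $c_ic_j^{-1}$ with $i\neq j$. These are nontrivial, so we obtain a cyclically reduced word of length at least $2$ in the free product. This proves (a).

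The Bass--Serre tree has an edge $g$ joining $g\Gamma_1$ to $g\Gamma_2$ for each $g\in\Gamma_1*\Gamma_2$. Let $T_D$ be the union of the edges $db_i$ with $d\in D$ and $0\leq i\leq m$. It is $D$-invariant, and it is connected because $b_i\Gamma_2=d_i\Gamma_2$. So it contains the axis of every nontrivial element of $D$. Suppose $1\neq x^n\in D$, and take an edge $e$ of the axis of $x$. Two of the edges $e,xe,\ldots,x^{m+1}e$ lie in the same $D$-orbit. Hence $x^i\in D$ for some $1\leq i\leq m+1$, and (b) follows.

The vertices of $T_D$ of type $\Gamma_2$ are the $d\Gamma_2$ with $d\in D$. By (a), the edges of $T_D$ at $d\Gamma_2$ are the $dc_i^{-1}$. If $D\cap fDf^{-1}\neq 1$, then $T_D\cap fT_D$ contains a line, and so it contains two edges meeting at a vertex of type $\Gamma_2$. That is, $dc_i^{-1}=fd'c_k^{-1}$ and $dc_j^{-1}=fd'c_l^{-1}$ with $d,d'\in D$ and $i\neq j$. Then $c_ic_j^{-1}=c_kc_l^{-1}$. Under the hypothesis of (c) this forces $i=k$, so $f\in D$.
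\end{proof}

\begin{prop}\label{GroupA}
Let $A$ be the group with generators $a_1,a_2,a_3,a_4$ and relations
$$a_1a_2=a_3a_4,\quad a_1^4a_2^3=a_3^3a_4^3,\quad a_1^7a_2^7=a_3^8a_4^7,\quad a_1^{15}a_2^{15}=a_3^{15}a_4^{16}.$$
Its presentation complex $X_A$ is aspherical and acyclic, and $\gen{a_1,a_2}$ is free of rank $2$. Centralizers of nontrivial elements of $A$ are cyclic. If $x^py^qz^r=1$ in $A$ with $p,q,r\geq 20$, then $\gen{x,y,z}$ is cyclic.
\end{prop}
\begin{proof}
Neither $\{0,1,3,7,15\}$ nor $\{0,1,3,7,16\}$ has a repeated nonzero difference. By Lemma \ref{FreeProduct}, $A$ is an amalgam of the free groups $F(a_1,a_2)$ and $F(a_3,a_4)$ along a free group of rank $4$ which is malnormal in both. So $X_A$ is aspherical and $A$ is torsion-free. Up to sign, the columns of the relation matrix are $u+e_2$, $u$, $u+e_3$, $u+e_4$, where $u=(1,3,7,15)$. They form a basis of $\Z^4$, so $X_A$ is acyclic.

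By malnormality, a nontrivial element fixes at most one edge of the Bass--Serre tree, and it fixes every vertex fixed by one of its nontrivial powers. The centralizer of a nontrivial elliptic element therefore lies in a vertex group, and is cyclic. For hyperbolic elements use Lemma \ref{Tree}(a). By Lemma \ref{Tree}(b), a solution of the equation generates a cyclic group or lies in a vertex group. In the latter case we apply Lemma \ref{Tree}(b) again, to the Cayley tree of this free group.
\end{proof}

\begin{defi}
Let $\CC$ be the class of groups in which every nontrivial finitely generated subgroup admits a nontrivial homomorphism to $A$.
\end{defi}

Groups in $\CC$ are torsion-free. The class contains $A$ and all free groups, and it is closed under subgroups and extensions. By the Kurosh subgroup theorem it is closed under arbitrary free products. If the fundamental group of a graph of groups has a homomorphism to a group in $\CC$ which is injective on the vertex groups, then the kernel is free, and so the group belongs to $\CC$.

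\section{Construction of rigid groups}\label{SectionConstruction}

This section is devoted to the proof of the following result.

\begin{theorem}\label{Embedding}
Let $X_0$ be a finite connected CW complex whose fundamental group $H$ is nontrivial, belongs to $\CC$ and has finite abelianization. By attaching finitely many cells of dimensions $1$ and $2$ to $X_0$ one can obtain a complex $X$ such that $G=\pi_1(X)$ is rigid and both $X_0\to X$ and $H\to G$ induce isomorphisms in homology. If $X_0$ is aspherical, so is $X$.
\end{theorem}

Let $G_0=H*A$. Take a finite generating set of $H$ containing $1$. Since $H$ is infinite, this set has three pairwise disjoint right translates not containing $1$. Let $B$ be their union, and define $C\subseteq A$ in the same way. Put $S=\{bc: b\in B,\ c\in C\}$. We call elements $b_1c_1,\ldots,b_mc_m$ of $S$ \textit{independent} if the $b_i$ are distinct and the $c_i$ are distinct. By Lemma \ref{FreeProduct} they are then a basis of a free group. We will use the following fact.
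\begin{itemize}
\item[$(\dagger)$] Given one element of $S$, or two independent ones, the elements of $S$ which are independent from them generate $G_0$.
\end{itemize}
Indeed, after deleting two elements from each of $B$ and $C$, a whole translate remains in each. The quotients $(bc)(b'c)^{-1}$ of the remaining products generate $H$, and the remaining elements $c$ generate $A$.

Let $J$ be the set of ordered pairs $j=(g_j,h_j)$ of the form $(s,t)$ with $s,t$ independent, or of one of the forms $(s,tu)$, $(tu,s)$ with $s,t,u$ independent. The reverse of a pair in $J$ is again in $J$. The group $E_j=\gen{g_j,h_j}$ is free of rank $2$, and it is a free factor of $\gen{s,t}$ or of $\gen{s,t,u}$. Choose distinct primes $p_j>29$, for $j\in J$. Attach to $X_0\vee X_A$ two loops and two $2$-cells for each $j$, according to the presentation
$$G=\gen{\,G_0,\ y_j,\ z_j\ \mid\ g_j^{p_j}y_j^{23}z_j^{29}=1,\ \ y_j^4z_j^5=h_j\quad (j\in J)\,}.$$
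This is the complex $X$. Since $23\cdot5-29\cdot4=-1$ and $X_A$ is acyclic, $H_*(X,X_0)=0$.

Let $F_j$ be the free group on $y_j,z_j$. By Lemma \ref{FreeProduct}, $y_j^{23}z_j^{29}$ and $y_j^4z_j^5$ are a basis of a malnormal subgroup $D_j\leq F_j$. The relations identify $D_j$ with $\gen{g_j^{p_j},h_j}\leq G_0$. So $G$ is the fundamental group of a star of groups with center $G_0$, leaves $F_j$ and edge groups $D_j$, and $X$ is homotopy equivalent to the corresponding graph of spaces. In particular $G$ is torsion-free, and $X$ is aspherical if $X_0$ is. Attaching the same cells to a $K(H,1)$ we see that $H_*(H)\to H_*(G)$ is an isomorphism. It remains to prove that $G$ is rigid.

Let $T$ be the Bass--Serre tree of this star. We call its vertices $\gamma G_0$ \textit{central}. Since $D_j$ is malnormal in $F_j$, a nontrivial element of $G$ cannot fix two edges at a non-central vertex. Thus it fixes at most one central vertex and no segment of length $3$. It follows that $G_0$ is malnormal in $G$, and hence so is $H$.

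We call a subgroup of $G$ \textit{elementary} if it is cyclic or conjugate into $H$. By malnormality of $G_0$, the subgroups $A$ and $E_j$ meet every conjugate of $H$ trivially. In particular $E_j$ is not elementary.

\begin{lemma}\label{Elementary}
For each $u\neq 1$ in $G$ there is a largest elementary subgroup $P(u)$ containing $u$. If $u$ is not conjugate into $H$, then $P(u)$ is cyclic and equal to the centralizer of $u$. For $s\in S$ we have $P(s)=\gen s$.
\end{lemma}
\begin{proof}
If $u$ lies in a conjugate of $H$, that conjugate is $P(u)$, by malnormality. Otherwise it is enough to show that the centralizer of $u$ is cyclic. If $u$ is hyperbolic in $T$, this is Lemma \ref{Tree}(a). If $u$ is elliptic and fixes no central vertex, it fixes only one vertex, and its centralizer lies in a free group. In the remaining case we may assume $u\in G_0$, and then its centralizer lies in $G_0$. Either $u$ is conjugate into the free factor $A$ and we use Proposition \ref{GroupA}, or $u$ is hyperbolic in the tree of $H*A$ and we use Lemma \ref{Tree}(a). Translation lengths in that tree are even and $\ell(s)=2$ for $s\in S$, so $s$ generates its centralizer.
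\end{proof}

\begin{lemma}\label{Roots}
Let $n\geq5$ be a prime and $x\in G$. Suppose that a vertex $v$ of $T$ is fixed by $x^n$ but not by $x$. Then there are $j\in J$ and $\gamma\in G$ such that $n=p_j$, $v=\gamma F_j$ and $x\in\gamma\gen{g_j}\gamma^{-1}$.
\end{lemma}
\begin{proof}
The element $x$ is elliptic. Let $v'$ be its fixed vertex closest to $v$. Then $x^n\neq1$ fixes $[v',v]$, while $x$ moves the first edge of this segment. By malnormality of the edge groups in the leaves, $v'$ is central and $[v',v]$ is a single edge. After conjugating, $v'=G_0$, $v=F_j$, $x\in G_0-D_j$ and $x^n\in D_j$. By Lemma \ref{FreeProduct}(b), and since free factors are malnormal, $x\in E_j$.

Consider the graph formed by an oriented cycle of $p_j$ edges labeled $g_j$ and a loop labeled $h_j$ at the base vertex. A reduced word in $g_j,h_j$ lies in $D_j$ exactly when it labels a closed path at the base vertex. Write $x$ as a reduced word $wcw^{-1}$ with $c$ cyclically reduced. Then $w$ labels a path from the base vertex to some vertex $o$, and $c^n$ labels a closed path at $o$. If $h_j^{\pm1}$ occurred in $c$, then $c$ could be read starting from only one vertex. So $c$ would label a closed path at $o$, giving $x\in D_j$. Therefore $c=g_j^m$ for some $m$. Since $w\in D_j\gen{g_j}$, we have $x=dg_j^md^{-1}$ with $d\in D_j$, and $d$ fixes $v$. Finally $p_j$ divides $mn$ but not $m$, so $n=p_j$.
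\end{proof}

\begin{lemma}\label{Solutions}
Let $j\in J$ and suppose $x^{p_j}y^{23}z^{29}=1$ in $G$. If $\gen{x,y,z}$ is not elementary, there are $\gamma\in G$ and $\varepsilon=\pm1$ such that $y=\gamma y_j^\varepsilon\gamma^{-1}$ and $z=\gamma z_j^\varepsilon\gamma^{-1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{Tree}, the elements $x^{p_j},y^{23},z^{29}$ fix a vertex $v$ of $T$. By Lemma \ref{Roots}, so do $y$ and $z$. Suppose that $x$ also fixes $v$. If $v$ is not central, then $\gen{x,y,z}$ lies in a free group and is cyclic by Lemma \ref{Tree}. If $v$ is central, Lemma \ref{Tree} applied to the tree of $H*A$ shows that $\gen{x,y,z}$ is cyclic or conjugate into $H$ or $A$. In the last case it is cyclic by Proposition \ref{GroupA}. All of this is excluded by hypothesis, so $x$ does not fix $v$.

The primes $p_k$ are distinct. Thus by Lemma \ref{Roots} we may conjugate so that $y,z\in F_j$ and $x=g_j^m$ with $m\neq0$. The equation becomes
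$$w^{-m}y^{23}z^{29}=1,\qquad\text{where } w=y_j^{23}z_j^{29}=g_j^{-p_j}.$$
Now let $F_j$ act on the tree of the free product $\gen{y_j}*\gen{z_j}$, in which $\ell(w)=2$. If $y$ or $z$ is hyperbolic, the number $L$ of Lemma \ref{Tree}(b) is at least $46$, and that lemma shows that $\gen{w,y,z}$ is cyclic. As $w$ is not a proper power in $F_j$, we get $x,y,z\in\gen{g_j}$, which is excluded.

So $y$ and $z$ are elliptic. They have no common fixed vertex, since $w^m$ is hyperbolic. After a further conjugation in $F_j$, we have $z=uz'u^{-1}$, where $y$ and $z'$ are nontrivial elements of the factors and $y^{23}u(z')^{29}u^{-1}$ is cyclically reduced in the free product. This word is a cyclic permutation of $w^m$, in which all exponents have the same sign. Hence $u=1$ and $m=\pm1$. Since $z_j^{29m}$ is not a $23$rd power, $y=y_j^m$ and $z=z_j^m$.
\end{proof}

Let $\Lambda_j=\gen{g_j,y_j,z_j}$, which contains $E_j$. It is normally generated by $E_j$. Indeed, in $\gen{y,z\mid y^{23}z^{29},\,y^4z^5}$ both $y^{23}$ and $y^4$ commute with $z$, so this group is abelian and therefore trivial.

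\begin{lemma}\label{Dichotomy}
Let $\phi$ be an endomorphism of $G$ and let $j\in J$. Then $\phi(\Lambda_j)$ is elementary, or $\phi$ agrees on $\Lambda_j$ with an inner automorphism of $G$.
\end{lemma}
\begin{proof}
Write $j=(g,h)$ and $p=p_j$. Assume that $\phi(\Lambda_j)$ is not elementary, and apply Lemma \ref{Solutions} to $\phi(g),\phi(y_j),\phi(z_j)$. If $\varepsilon=1$, then $\phi(g)^p=\gamma g^p\gamma^{-1}$. This element has infinite cyclic centralizer, so $\phi(g)=\gamma g\gamma^{-1}$ and we are done.

Suppose $\varepsilon=-1$. Then
$$\phi(g)^{-p}=\gamma y_j^{-23}g^{p}y_j^{23}\gamma^{-1},\qquad \phi(h)=\gamma y_j^{-4}h^{-1}y_j^{4}\gamma^{-1}.$$
The only central vertex fixed by $\phi(g)^{-p}$ is $v_1=\gamma y_j^{-23}G_0$, so $v_1$ is also the unique central vertex fixed by $\phi(g)$. The one fixed by $\phi(h)$ is $v_2=\gamma y_j^{-4}G_0$. We have $v_1\neq v_2$ because $y_j^{19}\notin D_j$, and the midpoint of $[v_1,v_2]$ is $\gamma F_j$.

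Consider the reverse pair $k=(h,g)$. An elementary subgroup containing $\phi(g)$ fixes $v_1$, so $\phi(\Lambda_k)$ is not elementary. Apply Lemma \ref{Solutions} for $k$. If the sign is $1$, the first paragraph shows that $\phi(g)$ and $\phi(h)$ fix the same central vertex. If it is $-1$, the second paragraph shows that the midpoint of $[v_1,v_2]$ is a translate of $F_k$. Both are impossible, since $v_1\neq v_2$ and $k\neq j$.
\end{proof}

\begin{prop}\label{InnerOrElementary}
Every endomorphism $\phi$ of $G$ is inner or has elementary image.
\end{prop}
\begin{proof}
Suppose first that there are independent $g,h\in S$ such that $\gen{\phi(g),\phi(h)}$ is not elementary. By Lemma \ref{Dichotomy}, after composing with an inner automorphism we have $\phi(g)=g$ and $\phi(h)=h$. By Lemmas \ref{Elementary} and \ref{Dichotomy}, if $(g,u)\in J$ and $\phi(u)\notin\gen g$, then $\phi(u)$ is the conjugate of $u$ by a power of $g$. The same holds with $h$ in place of $g$.

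Let $s\in S$ be such that $g,h,s$ are independent. The elements $\phi(s)$ and $\phi(hs)=h\phi(s)$ cannot both lie in $\gen g$. So for some $k$, either $\phi(s)=g^ksg^{-k}$ or $h\phi(s)=g^khsg^{-k}$. In both cases $\phi(s)$ belongs to the free group $\gen{g,h,s}$ and has exponent sum $1$ in $s$. Thus it lies neither in $\gen g$ nor in $\gen h$, and so $\phi(s)=g^asg^{-a}=h^bsh^{-b}$ for some $a,b$. This forces $\phi(s)=s$. By $(\dagger)$, $\phi$ is the identity on $G_0$.

Now for each $j$ the group $\phi(\Lambda_j)$ contains $E_j$, so it is not elementary. Hence $\phi$ agrees on $\Lambda_j$ with conjugation by an element that centralizes $E_j$. This element is trivial, since otherwise $P(g_j)=P(h_j)$. So $\phi$ is the identity.

Suppose now that $\gen{\phi(s),\phi(t)}$ is elementary for all independent $s,t\in S$. If $\phi(S)=1$, then $\phi$ is trivial, because $G_0$ normally generates $G$. Otherwise choose $s\in S$ with $\phi(s)\neq1$ and put $P=P(\phi(s))$. By $(\dagger)$, $\phi(G_0)\subseteq P$. Then no $\phi(E_j)$ is conjugate to $E_j$, so every $\phi(\Lambda_j)$ is elementary. If $\phi(E_j)=1$, then $\phi(\Lambda_j)=1$. If not, $\phi(\Lambda_j)$ meets $P$ nontrivially and is contained in $P$ by Lemma \ref{Elementary}. Therefore $\phi(G)\subseteq P$.
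\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Embedding}]
Since $G$ is torsion-free and $H_1(G)\cong H_1(H)$ is finite, an endomorphism with cyclic image is trivial. A homomorphism $G\to A$ can be regarded as an endomorphism of $G$ which is not inner. Its image is an elementary subgroup of $A$, so it is cyclic, and hence trivial. As $H\in\CC$ and $G$ is finitely generated, it follows that every homomorphism $G\to H$ is trivial. Thus every endomorphism with elementary image is trivial, and $G$ is rigid by Proposition \ref{InnerOrElementary}.
\end{proof}

\section{Polyhedra with prescribed homology}

To apply Theorem \ref{Embedding} we need the Kan--Thurston theorem with groups in $\CC$. The argument is that of \cite{BDH,Maunder}, carried out one skeleton at a time.

\begin{prop}\label{KT}
For every finite connected simplicial complex $K$ of dimension $n\geq1$ there are a finite aspherical complex $X_0$ of dimension at most $n$, with $\pi_1(X_0)\in\CC$, and a homology equivalence $X_0\to K$.
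\end{prop}
\begin{proof}
By induction on $k\geq1$ we construct a finite complex $W_k=W_k(K)$ of dimension at most $k$, a map $W_k\to K^{(k)}$, subcomplexes $W_k(L)\subseteq W_k$ increasing with the subcomplex $L\subseteq K$, and a finite complex $U_k$, such that:
\begin{enumerate}
\item The map restricts to a homology equivalence $W_k(L)\to L^{(k)}$ for every $L$.
\item If $L$ is connected, $W_k(L)$ is aspherical and $\pi_1$-injective in $W_k$.
\item $U_k$ is aspherical and acyclic, $\dim U_k\leq k+1$, $\pi_1(U_k)\in\CC$, and there is a $\pi_1$-injective cellular map $W_k\to U_k$.
\end{enumerate}
Then $X_0=W_n$ has the required properties. Since $A$ contains free groups of every finite rank, we can take $W_1(L)=L^{(1)}$ and $U_1=X_A$.

Let $k\geq2$. For each $k$-simplex $\sigma$, the complex $S_\sigma=W_{k-1}(\partial\sigma)$ is connected and aspherical. Choosing paths to a base point, we have inclusions
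$$B_\sigma=\pi_1(S_\sigma)\leq \pi_1(W_{k-1})\leq\Gamma=\pi_1(U_{k-1}).$$
Let $C_\sigma$ be the mapping cylinder of $S_\sigma\to U_{k-1}$. It is acyclic and has dimension at most $k$. Define $W_k(L)$ by gluing $C_\sigma$ to $W_{k-1}(L)$ along $S_\sigma$ for every $k$-simplex $\sigma$ of $L$. The map $S_\sigma\to\partial\sigma$ extends to a map $C_\sigma\to\sigma$, which induces an isomorphism $H_*(C_\sigma,S_\sigma)\to H_*(\sigma,\partial\sigma)$. The five lemma gives (1). For connected $L$, the complex $W_k(L)$ is a star of aspherical spaces. Its central group is $\pi_1(W_{k-1}(L))$, its leaf groups are copies $\Gamma_\sigma$ of $\Gamma$, and its edge groups are the $B_\sigma$. A reduced word for this star remains reduced in the star for $K$. This gives (2).

Let $U_k$ be the star of spaces with center $U_{k-1}$, leaves $S_\sigma\times X_A$ and edge spaces $S_\sigma$. It is aspherical and has dimension at most $k+1$. It is acyclic because each $S_\sigma\to S_\sigma\times X_A$ is a homology equivalence. The inclusions of $\Gamma$ and of the groups $B_\sigma\times A$ in $\Gamma\times A$ define a homomorphism $\pi_1(U_k)\to\Gamma\times A$ which is injective on the vertex groups. So $\pi_1(U_k)\in\CC$.

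Let $a_\sigma=(1,a_1)\in B_\sigma\times A$. Define $\pi_1(W_k)\to\pi_1(U_k)$ as the inclusion in $\Gamma$ on the central group, and by $u\mapsto a_\sigma ua_\sigma^{-1}$ on $\Gamma_\sigma$. This is well defined because $a_\sigma$ centralizes $B_\sigma$. An element outside the central group can be written as $w_0u_1w_1\cdots u_mw_m$ with $m\geq 1$, $u_i\in\Gamma_{\sigma_i}-B_{\sigma_i}$, $w_i\in\pi_1(W_{k-1})$, and $w_i\notin B_{\sigma_i}$ whenever $\sigma_i=\sigma_{i+1}$. Its image
$$w_0\,a_{\sigma_1}u_1a_{\sigma_1}^{-1}\,w_1\cdots a_{\sigma_m}u_ma_{\sigma_m}^{-1}\,w_m$$
is a reduced word, so the homomorphism is injective. It is induced by a cellular map since $U_k$ is aspherical. This gives (3).
\end{proof}

Local separating points can be removed as follows. Given a finite connected simplicial complex $Z$ of dimension at least $2$, glue a disk along each arc formed by two edges with a common vertex, identifying that arc with an arc in the boundary of the disk. The resulting polyhedron $Z'$ collapses to $Z$ and has the same dimension. Every edge of $Z$ now lies in a disk, and any two edges at a vertex are joined in the link of that vertex. So every point of $Z'$ has connected link, and $Z'$ has no local separating points.

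\begin{theorem}\label{Main}
Let $K$ be a compact connected polyhedron of dimension $n\geq2$ with $H_1(K)$ finite. There are a compact aspherical $n$-dimensional polyhedron $X$ without local separating points, a finite complex $X_0$ and homology equivalences
$$K\longleftarrow X_0\longrightarrow X$$
such that every self-map of $X$ is null-homotopic or homotopic to the identity. If $\chi(K)\neq0$, then every compact polyhedron homotopy equivalent to $X$ has the fixed point property.
\end{theorem}
\begin{proof}
Take $X_0$ from Proposition \ref{KT}. Replacing it by $X_0\vee X_A$, we may assume that its fundamental group is nontrivial. Theorem \ref{Embedding} gives a homology equivalence from $X_0$ to a finite aspherical complex of dimension at most $n$ with rigid fundamental group. This complex is homotopy equivalent to a finite simplicial complex $Z$ of the same dimension \cite[Theorem 2C.5]{Hatcher}. Taking a wedge with a simplex, we may assume $\dim Z=n$. Put $X=Z'$ and apply Theorem \ref{Criterion}.
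\end{proof}

If $K$ is simply connected, obstruction theory shows that $X_0\to K$ factors through $X$ up to homotopy, so there is a single homology equivalence $X\to K$. Taking for $K$ a wedge of $2$-spheres, two-dimensional Moore spaces and a disk, we obtain:

\begin{coro}\label{DimTwo}
For every finite abelian group $\Pi$ and every integer $m\geq1$ there is a compact aspherical two-dimensional polyhedron $X$ with the fixed point property and without local separating points such that $H_1(X)\cong\Pi$ and $\chi(X)=m$.
\end{coro}

To see that the hypotheses of Theorem \ref{Main} cannot be weakened we use two results of Jiang, in the form in which they are stated in \cite{BarmakSadofschi}.

\begin{theorem}[Jiang, {\cite[Main Theorem and Theorem 7.1]{Jiang}}]\label{JiangThm}
Let $X$ be a compact connected polyhedron.
\begin{enumerate}
\item[(a)] If $X$ has no local separating points and is not a surface, then every $f:X\to X$ is homotopic to a map whose number of fixed points is the Nielsen number $N(f)$.
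\item[(b)] If $X$ has no global separating points and is homotopy equivalent to a compact polyhedron without the fixed point property, then $X$ does not have the fixed point property.
\end{enumerate}
\end{theorem}

The next result answers Question \ref{QHomology}. The necessity of its conditions is standard.

\begin{theorem}\label{Classification}
Let $K$ be a compact connected polyhedron of dimension $n\geq2$.
\begin{enumerate}
\item[(a)] There is a compact polyhedron $X$ with the fixed point property, without global separating points and with $H_*(X)\cong H_*(K)$ if and only if $H_1(K)$ is finite and $\chi(K)\neq0$.
\item[(b)] There is a compact polyhedron $X$ with the fixed point property and with $H_*(X)\cong H_*(K)$ if and only if $H_1(K)$ is finite and $K$ does not have the rational homology of an odd-dimensional sphere.
\end{enumerate}
In both cases $X$ can be chosen aspherical and of dimension $n$. In (a) it can also be chosen without local separating points.
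\end{theorem}
\begin{proof}
Let $X$ be a compact polyhedron with the fixed point property. Then $H_1(X)$ is finite, since otherwise $X$ retracts onto a circle (see \cite[Section 2]{BarmakSadofschi}). Suppose $\chi(X)=0$. The identity of $X\times[0,1]^3$ has a single fixed point class, of index $0$, so its Nielsen number is $0$. By Theorem \ref{JiangThm}(a), this product does not have the fixed point property. By Theorem \ref{JiangThm}(b), $X$ has a global separating point. This proves necessity in (a), and sufficiency follows from Theorem \ref{Main}.

Any compact connected polyhedron is an iterated wedge of subpolyhedra, each of which is a segment or has no global separating points. Each of them is a retract. If the polyhedron has the rational homology of an odd-dimensional sphere, so does one of the pieces. That piece does not have the fixed point property, by the previous paragraph. This proves necessity in (b).

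For sufficiency in (b) we may assume $\chi(K)=0$. Then $H_{2k}(K;\Q)\neq0$ for some $k\geq1$, for otherwise the odd Betti numbers would add up to $1$. Since $H_n(K)$ is free, there is an $n$-dimensional polyhedron $K_1$, a wedge of spheres, Moore spaces and a simplex, such that $H_*(K_1\vee S^{2k})\cong H_*(K)$. We have $\chi(K_1)=-1$ and $\chi(S^{2k})=2$. Apply Theorem \ref{Main} to $K_1$ and to $S^{2k}$, and let $X$ be the wedge of the two resulting polyhedra. It is aspherical, and a wedge of two polyhedra with the fixed point property has that property.
\end{proof}

\section{Undecidability}

Collins and Miller \cite{CollinsMiller} proved that there is a group $\Gamma=\gen{x_1,\ldots,x_k\mid r_1,\ldots,r_l}$ with unsolvable word problem whose presentation complex is aspherical. We reduce its word problem to Question \ref{QAlgorithm}. The idea of encoding a word problem in second homology is familiar from \cite{Gordon}. To remain in the class $\CC$ we use Mihailova's fiber product \cite{Mihailova}.

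\begin{theorem}\label{Undecidable}
No algorithm decides whether a finite two-dimensional simplicial complex has the fixed point property. This remains true for complexes without local separating points and with $H_1=0$.
\end{theorem}
\begin{proof}
Let $w$ be a word in $x_1,\ldots,x_k$. Let $F$ be the free group on $x_0,\ldots,x_k$, put $r_0=[x_0,w]$, and let $R$ be the normal closure of $r_0,\ldots,r_l$ in $F$. Let $Y_w$ be the presentation complex of
$$L_w=\gen{\,x_0,\ldots,x_k,\ \bar x_0,\ldots,\bar x_k,\ t\ \mid\ [x_i,\bar x_{i'}],\ [t,x_i\bar x_i],\ [t,r_j]\,},$$
where $0\leq i,i'\leq k$ and $0\leq j\leq l$. The group $L_w$ is the HNN extension of $F\times F$ in which $t$ centralizes the subgroup $M\cong R\rtimes F$ generated by the $(x_i,x_i)$ and the $(r_j,1)$. It retracts onto $F\times F$, so $L_w\in\CC$. Its $m=2k+3$ generators form a basis of $H_1(L_w)$.

For each of these generators, glue a copy of $X_A$ to $Y_w$ by identifying the loop $a_1$ with that generator. Call the result $Z_w$, and let $H_w=\pi_1(Z_w)$. By Mayer--Vietoris, $H_1(Z_w)=0$, and the maps $H_2(Y_w)\to H_2(Z_w)$ and $H_2(L_w)\to H_2(H_w)$ are isomorphisms. There is an epimorphism $\rho:H_w\to A^m$ that sends each copy of $A$ to its own factor. It is injective on these copies, so its kernel is a free product of a free group and subgroups of conjugates of $L_w$. Hence $H_w\in\CC$.

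Apply the construction of Section \ref{SectionConstruction} to $Z_w$, and call the result $X_w$. The choices can be made independently of $w$. Indeed, $H_w$ is generated by $1$ and the $4m$ generators of the copies of $A$. Their images under $\rho$ are distinct and do not depend on $w$. So we can fix words defining three translates of this set whose images in $A^m$ are disjoint and do not contain $1$, and then use the same $B$, $C$, $J$ and primes $p_j$ for every $w$. Thus $X_w$ is obtained from a fixed finite $2$-complex $V$ by attaching one $2$-cell along $[t,r_0]$. From $w$ we can compute a triangulation of $X_w$, and of the polyhedron $X_w'\simeq X_w$ without local separating points. We claim that $X_w'$ has the fixed point property if and only if $w\neq1$ in $\Gamma$.

Suppose $w=1$ in $\Gamma$. Then $r_0$ lies in the normal closure of $r_1,\ldots,r_l$ in $F$, so $(r_0,1)$ lies in the subgroup generated by the $(x_i,x_i)$ and the $(r_j,1)$ with $j\geq1$. Hence $[t,r_0]$ is trivial in $\pi_1(V)$, and $X_w'\simeq V\vee S^2$. This wedge retracts onto $S^2$. By Theorem \ref{JiangThm}(b), $X_w'$ does not have the fixed point property.

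Suppose $w\neq1$ in $\Gamma$. Then $w$ has infinite order, so the presentation complex of $\gen{x_0,\ldots,x_k\mid r_0,\ldots,r_l}$ is aspherical. Its relation module is then free on the relators, and $R/[F,R]\cong\Z^{l+1}$. Therefore $H_1(M)\cong R/[F,R]\oplus H_1(F)$ has rank $(l+1)+(k+1)$. The two embeddings of $M$ in the HNN extension coincide, so its Mayer--Vietoris sequence gives an exact sequence
$$0\to H_2(F\times F)\to H_2(L_w)\to H_1(M)\to0.$$
The rank of $H_2(L_w)$ is thus $(k+1)^2+(k+1)+(l+1)$, which is the number of $2$-cells of $Y_w$. So the epimorphism $H_2(Y_w;\Q)\to H_2(L_w;\Q)$ is an isomorphism. By the isomorphisms above and Theorem \ref{Embedding}, the same is true of $H_2(X_w;\Q)\to H_2(\pi_1(X_w);\Q)$. Moreover $\pi_1(X_w)$ is rigid, and $H_1(X_w)=0$ gives $\chi(X_w)\geq1$. By Theorem \ref{Criterion}, $X_w'$ has the fixed point property.
\end{proof}

\end{document}
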